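\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vs}{\varsigma}
\newcommand{\hW}{\widehat W}

\begin{document}
\title[Schr\"odinger systems without symmetry or pinching]{Infinitely many positive solutions for multi-species nonlinear Schr\"odinger systems without symmetry or pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
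We study the system
\[
-\Delta u_j+V_j(x)u_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{i,j}u_i^2u_j\quad\text{in }\R^N,\qquad j=1,\dots,d,
\]
for $N=2,3$. The potentials have no symmetry and tend to arbitrary limits $\lambda_j>0$ at rates $|x|^{-\nu_j}$, $\nu_j\ge1$. When the limits are approached from above, we obtain infinitely many positive solutions as soon as every $\beta_{i,j}$ lies below a first eigenvalue $\beta_{i,j,*}$, and this bound is sharp. For two species we cover every coupling outside the interval between the two thresholds; inside it positive solutions need not exist. For repulsive couplings, only one of the potentials has to approach its limit from above. These results address three problems posed by Li, Wei and Wu. The reduced problem is solved by a linking argument in the configuration space of the peaks.

\medskip\noindent{\bf Keywords:} Schr\"odinger systems, nonsymmetric potentials, reduction method, Conley index.

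\noindent{\bf AMS} Subject Classification: 35B09; 35J47; 35J50; 37B30.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Backgrounds}
This paper is concerned with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u_j+V_j(x)u_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{i,j}u_i^2u_j\quad\text{in }\R^N,\\
&u_j>0,\qquad u_j(x)\to0\ \text{ as }|x|\to\infty,\qquad j=1,\dots,d,
\end{aligned}\right.
\end{equation}
where $N=2,3$, $\mu_j>0$, $\beta_{i,j}=\beta_{j,i}\in\R$ and $V_j(x)\to\lambda_j>0$ at infinity. Its solutions give standing waves of $d$ coupled Gross--Pitaevskii equations. Two species attract each other if $\beta_{i,j}>0$ and repel each other if $\beta_{i,j}<0$.

Replacing $V_j$ by $\lambda_j$ gives the \emph{limit system}. Its simplest solutions are $w_j\be_j$, where $w_j$ is the positive radial solution of $-\Delta w+\lambda_jw=\mu_jw^3$. This function is unique, has Morse index one and is nondegenerate up to translations \cite{K89}. For $i\neq j$ put
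\[
\beta_{i,j,*}=\inf_{\varphi\in H^1\setminus\{0\}}\frac{\int|\nabla\varphi|^2+\lambda_j\varphi^2}{\int w_i^2\varphi^2}.
\]

Wei and Yan \cite{WY10} found infinitely many positive solutions of the scalar equation for radial potentials with
\begin{equation}\label{exp}
V(x)=\lambda+\delta|x|^{-\nu}+O(|x|^{-\nu-\sigma}),
\end{equation}
where $\delta,\sigma>0$ and $\nu>1$, and they conjectured that radial symmetry is not needed. Their solutions have peaks at the vertices of a large regular polygon. The construction was carried over to systems with equal $\lambda_j$ by Peng and Wang \cite{PW13}, Pistoia and Vaira \cite{PV22}, and Wang and Ye \cite{WYe}.

Li, Wei and Wu \cite[Theorem 1.1]{LWW} allowed different $\lambda_j$. They assume rotationally symmetric potentials satisfying \eqref{exp} in the $C^1$ sense with $\nu_j>1$, and the pinching condition $\max\lambda_j<4\min\lambda_j$. The couplings must be nonresonant, satisfy $\beta_{j,j+1}<\beta_{j,j+1,*}$, and obey sign conditions tied to a weighted sum of the $\delta_j$. They pose three problems: to remove the pinching condition, to treat couplings above the threshold, and to dispense with symmetry.

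Less is known without symmetry. For the scalar equation there are results under a global smallness condition on $V-\lambda$ \cite{CPS13,AW14}, or under a restriction on its angular oscillation \cite{MP21}. Del Pino, Wei and Yao \cite{dWY15} proved the Wei--Yan conjecture in the plane; in the cubic case they need $\nu>2$ and $\sigma>2$. Their method was applied to two weakly coupled species in \cite{AWY16}. The closest result to ours is due to He, Liu, Wang and Wu \cite{HLWW}. They treat two species in dimensions $2$ and $3$ when $\lambda_1=\lambda_2$, $\min\nu_j>2$, $\sigma>2$ and $\beta_{1,2}\in(0,\min\mu_j)\cup(\max\mu_j,\infty)$. They also study a resonant case and the scalar equation in higher dimensions.

\subsection{Main results}
Our hypotheses on the potentials are as follows.
\begin{enumerate}
\item[$(V_1)$] $V_j$ is continuous and positive on $\R^N$.
\item[$(V_2)$] $V_j=\lambda_j+q_j+r_j$, where $\lambda_j>0$, $q_j\in C^1(\R^N)$ and, for some $\nu_j\ge1$,
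\[
|q_j|+|x||\nabla q_j|=O(|x|^{-\nu_j}),\qquad r_j=o(|x|^{-\nu_j-1})\qquad\text{as }|x|\to\infty.
\]
\item[$(V_3)$] $x\cdot\nabla q_j=-(\nu_j\delta_j+o(1))|x|^{-\nu_j}$ as $|x|\to\infty$, for some $\delta_j\in\R$.
\end{enumerate}
Conditions $(V_2)$--$(V_3)$ hold if $V_j$ satisfies \eqref{exp} with $\nu_j\geq1$ and either $\sigma>1$, or $\sigma>0$ and the expansion may be differentiated once. As in \cite{LWW}, let $\mathfrak m_*$ be the set of indices for which $\nu_j$ is minimal. We put $\beta_{j,j}=\mu_j$. A \emph{ground state} is a minimizer of the energy of the limit system on its Nehari manifold.

\begin{theorem}\label{main}
Let $N=2,3$ and $d\ge1$, and assume $(V_1)$--$(V_3)$. In each of the following cases, \eqref{sys} has a sequence of nonradial solutions whose energies tend to infinity.
\begin{enumerate}
\item[$(a)$] $\delta_j>0$ for all $j$, and $\beta_{i,j}<\beta_{i,j,*}$ for all $i\ne j$.
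\item[$(b)$] No $\delta_j$ is zero and at least one is positive. For all $i\ne j$, $\beta_{i,j}<\beta_{i,j,*}$ if $\delta_i>0$, and $\beta_{i,j}\le0$ if $\delta_i<0$.
\item[$(c)$] All $\beta_{i,j}$ are positive, no ground state has a zero component, and $\delta_j>0$ for $j\in\mathfrak m_*$.
\item[$(d)$] $\sum_{j\in\mathfrak m_*}\delta_j\|w_j\|_2^2>0$, and the $\beta_{i,j}$, $i\neq j$, are positive and sufficiently small.
\item[$(e)$] The $\lambda_j$ are equal, the matrix $(\beta_{i,j})$ is invertible with positive entries, the solution of $\sum_i\beta_{i,j}\tau_i=1$ $(1\le j\le d)$ has positive entries, and $\sum_{j\in\mathfrak m_*}\tau_j\delta_j>0$.
\end{enumerate}
\end{theorem}

Case $(a)$ has no symmetry, pinching or nonresonance assumption, and no condition on the signs of the couplings. Case $(e)$ extends the existence statement of \cite[Theorem 1.1]{HLWW} to any number of species and to $\nu_j\ge1$, $\sigma>1$. For $d=1$ we obtain the cubic Wei--Yan conjecture in its whole range of $\nu$, provided $\sigma>1$ or \eqref{exp} holds in the $C^1$ sense. Two special cases are worth stating separately.

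\begin{corollary}\label{two}
Let $d=2$, and assume $(V_1)$--$(V_3)$ with $\delta_1,\delta_2>0$. Then \eqref{sys} has infinitely many nonradial solutions for every $\beta_{1,2}$ outside the closed interval with endpoints $\beta_{1,2,*}$ and $\beta_{2,1,*}$.
\end{corollary}

\begin{corollary}\label{rep}
Assume $(V_1)$--$(V_3)$ and $\beta_{i,j}\le0$ for all $i\ne j$. If no $\delta_j$ is zero and at least one is positive, then \eqref{sys} has infinitely many nonradial solutions.
\end{corollary}

\begin{remark}\label{sharp}
The ranges in $(a)$ and in Corollary~\ref{two} are sharp, by an identity from \cite{BW06,S07}. Let $V_1=V_2$, $\mu_1<\mu_2$, and $\beta_{1,j}=\beta_{2,j}$ for $j\ge3$. Then $\beta_{1,2,*}=\mu_1$ and $\beta_{2,1,*}=\mu_2$. Testing the first equation with $u_2$ and the second with $u_1$ gives
\[
\int u_1u_2\big[(\mu_1-\beta_{1,2})u_1^2+(\beta_{1,2}-\mu_2)u_2^2\big]=0.
\]
So \eqref{sys} has no solution if $\mu_1\le\beta_{1,2}\le\mu_2$. The same example, applied to the species $1$ and $3$ when $d\ge4$, shows that all pairs must be restricted. A bound on the neighbouring couplings alone, as in the statement of \cite[Theorem 1.1]{LWW}, cannot suffice.
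\end{remark}

\begin{remark}
In $(a)$, the proof only needs $\liminf_{|x|\to\infty}(-|x|^{\nu_j}x\cdot\nabla q_j)>0$ in place of $(V_3)$. Thus $V_j$ may equal $\lambda_j+a_j(x/|x|)|x|^{-\nu_j}$ near infinity, with any positive $a_j\in C^1(S^{N-1})$.
\end{remark}

\subsection{Further remarks}
As in \cite{WY10}, the number $k$ of peaks is the large parameter. Unlike \cite{dWY15,HLWW}, we do not linearize at a polygon, and we let the centres $y_1,\dots,y_k$ move freely. The reduced energy differs from a constant by a potential term $A\approx\sum|y_t|^{-\nu}$ and an interaction term $B$. We work in a region $\{B\le M\}$, on whose boundary a Pohozaev identity shows that dilation raises the energy.

If $k$ well separated points lie on a circle around the origin, then $A$ is small, because $\nu\ge1$. If one point comes near the origin, then $A$ is large. These two families of configurations link, and this produces a critical point. To detect the linking we use the classical ``planetary'' cycles of configuration spaces \cite{FH01}.

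The species are added one after another, each much farther out than the previous ones. Hence no interaction between different species has to be computed, which is why pinching plays no role. Critical sets found at one step may be degenerate; the Conley index and the \L ojasiewicz inequality carry them to the next step. In $(b)$, the species with $\delta_j<0$ stay near the origin. Solutions with one species at the origin and another far away also appear in \cite{KLL}.

Some cases remain open. We do not treat $\nu_j<1$, nor $0<\sigma\le1$ without control of the derivative, and we do not show that the peaks lie near a polygon. When some $\delta_j\le0$, our theorem overlaps with that of \cite{LWW} but does not contain it. In particular, we say nothing when all $\delta_j$ are negative.

\medskip\noindent{\bf Notations.}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. The $L^2$ product is $(\cdot,\cdot)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We regard $V$, $\lambda$, $q$, $r$ as diagonal matrices and set
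\[
F(u)=\frac14\sum_{i,j}\beta_{i,j}u_i^2u_j^2,\qquad g=\nabla F,\qquad \E(u)=\int\frac12\big(|\nabla u|^2+Vu\cdot u\big)-F(u).
\]
Thus $\E'(u)=-\Delta u+Vu-g(u)$. The functional $\E_\infty$ has $\lambda$ in place of $V$.

\section{The building blocks}
Let $H^*$ denote \v Cech cohomology with coefficients in $\mathbb Z_2$. For a compact pair, $H^*(X,X^+)$ depends only on $X\setminus X^+$. The Conley index $CH^*(K)$ of an isolated invariant set $K$ of a smooth vector field in Euclidean space is $H^*(X,X^+)$, for any index pair $(X,X^+)$. We use the following facts; see \cite{C78,CZ84}, and \cite{M92} for the last one.
\begin{enumerate}
\item[(C1)] Let a compact set $X$ be defined by finitely many smooth inequalities. Suppose that the field points strictly outward along some faces, whose union is $X^+$, and strictly inward along the others. Then $(X,X^+)$ is an index pair for the maximal invariant set in $X$.
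\item[(C2)] $CH^*(K\times K')=CH^*(K)\otimes CH^*(K')$ for a product flow.
\item[(C3)] If $CH^*(K)\ne0$, then some member of any finite Morse decomposition of $K$ has nonzero index.
\item[(C4)] The property $CH^*(K)\ne0$ is preserved when time is reversed.
\end{enumerate}
We also use the \L ojasiewicz inequality \cite{L63}: near a critical point $a$ of a real analytic function $f$, one has $|\nabla f|\ge c|f-f(a)|^\theta$ for some $\theta\in(0,1)$. In particular, $f$ has finitely many critical values on a compact set.

\begin{definition}
An \emph{isolated critical set} of an analytic function $f$ is a compact set $K$ of critical points, on which $f$ is constant, and which has a neighbourhood containing no other critical point. It is \emph{essential} if $CH^*(K)\ne0$ for the field $\nabla f$. The single point of $\R^0$ counts as essential.
\end{definition}

Consider finitely many analytic functions $f_\alpha$ with isolated critical sets $K_\alpha\subset\{f_\alpha=0\}$. Let $O_\alpha$ be a compact neighbourhood of $K_\alpha$ with no other critical point. Let $\chi_\alpha:O_\alpha\to[0,1]$ be smooth, equal to $0$ near $K_\alpha$ and to $1$ near $\partial O_\alpha$. On $\prod O_\alpha$ put
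\[
\mathbf f=\sum f_\alpha,\qquad \chi=\sum\chi_\alpha,\qquad D=\sum|\nabla f_\alpha|,\qquad \mathbf n=\big(\nabla f_\alpha/|\nabla f_\alpha|\big)_\alpha,
\]
with the convention $0/0=0$. For $M>0$ define
\begin{equation}\label{N}
\cN=\{3M\chi-M\le\mathbf f\le M\},\qquad \cN^+=\cN\cap\{\mathbf f=M\}.
\end{equation}

\begin{lemma}\label{GM}
For small $M$, the set $\cN$ lies in the interior of $\prod O_\alpha$, and $(\cN,\cN^+)$ is an index pair for $\prod K_\alpha$ and the field $\nabla\mathbf f$. On both faces of $\cN$,
\[
D\ge cM^\theta,\qquad \mathbf n\cdot\nabla\mathbf f=D,\qquad \mathbf n\cdot\nabla(\mathbf f-3M\chi)\ge D/2.
\]
The constants $c>0$, $\theta\in(0,1)$ and the bound on $M$ do not change if factors are repeated.
\end{lemma}
\begin{proof}
On $\cN$ we have $\chi\le2/3$, which gives the first claim. On $O_\alpha$ we have $|f_\alpha|^\theta+\chi_\alpha+|\nabla\chi_\alpha|\lesssim|\nabla f_\alpha|$. Hence $|\mathbf f|^\theta+\chi\lesssim D$. On either face, $|\mathbf f|\ge M/2$ or $\chi\ge1/6$, so $D\ge cM^\theta$. The bound on $\nabla\chi_\alpha$ gives the last inequality, and also $\nabla\mathbf f\cdot\nabla(\mathbf f-3M\chi)\ge|\nabla\mathbf f|^2/2$. So (C1) applies. All critical points lie at one level, so they form the whole invariant set.
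\end{proof}

Let $S\subset\{1,\dots,d\}$. We consider two settings:
\begin{itemize}
\item $\I=\E$ on $\mathbb H=H^2(\R^N,\R^S)$, with \emph{test functions} $C_c^\infty(\R^N,\R^S)$;
\item $\I=\E_\infty$ on $\mathbb H=H^2_{rad}(\R^N,\R^S)$, with test functions $e^{-n|x|^2}\be_j$, where $n\ge1$ and $j\in S$.
\end{itemize}
In both settings the test functions span a dense subspace of the corresponding $L^2$ space.

\begin{definition}\label{ess}
Let $\K\subset\mathbb H$ be a nonempty compact set of critical points of $\I$ whose components in $S$ are positive. We call $\K$ \emph{essential}, with \emph{support} $S$, if the following holds. There are linearly independent test functions $h_l$, finite in number, and, with $\pi(u)=((u,h_l))_l$, an analytic map $s\mapsto U^s\in\mathbb H$ defined near $K=\pi(\K)$, such that
\begin{enumerate}
\item[(i)] $\pi(U^s)=s$, $\I'(U^s)\in\operatorname{span}\{h_l\}$, and $\K=\{U^s:s\in K\}$;
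\item[(ii)] if $U\in\K$, $\phi\in\mathbb H$, $\pi(\phi)=0$ and $\I''(U)\phi\in\operatorname{span}\{h_l\}$, then $\phi=0$;
\item[(iii)] $K$ is an essential critical set of $e(s)=\I(U^s)$.
\end{enumerate}
\end{definition}
Differentiating (i) gives $\I'(U^s)=\sum_l\partial_le(s)h_l$. A single positive critical point that is nondegenerate in $\mathbb H$ is essential, with no $h_l$ at all.

Minimizers give further examples. Split $S$ into nonempty groups $S^1,\dots,S^m$, and let $u^\alpha$ be the part of $u$ with indices in $S^\alpha$. In the $H^1$ closure of $\mathbb H$ define
\[
\mathbf N_\alpha(u)=(\I'(u),u^\alpha),\qquad \mathbb G_{\alpha\alpha'}(u)=\sum_{i\in S^\alpha,\,j\in S^{\alpha'}}\beta_{i,j}\int u_i^2u_j^2,
\]
and $\mathcal M=\{u:\mathbf N(u)=0,\ u^\alpha\ne0\text{ for all }\alpha\}$.

\begin{lemma}\label{neh}
Suppose that the minimizers of $\I$ on $\mathcal M$ form a nonempty compact subset of $H^1$. Suppose that each of them is a critical point, has no zero component in $S$, and has $\mathbb G$ positive definite. Then the set $\K$ of positive minimizers is essential.
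\end{lemma}
\begin{proof}
If $u$ is a minimizer, so is $(|u_j|)_j$. By the strong maximum principle, each $u_j$ has a strict sign. So $\K$ is nonempty, and it is compact in $H^2$ by elliptic regularity.

We use the saddle point reduction of \cite{AZ80}. The form $\I''(u)$ is a compact perturbation of an equivalent scalar product of $H^1$. Hence, with sufficiently many $h_l$, it is uniformly positive on $\ker\pi$ for all $u$ in a convex neighbourhood of the closed convex hull of $\K$. In this neighbourhood, $\I$ is strictly convex on each fibre of $\pi$. This gives (ii). The implicit function theorem then gives (i), where $U^s$ is the minimizer on the fibre over $s$. Critical points of $e$ near $K$ have the value $\min_{\mathcal M}\I$, by the \L ojasiewicz inequality. They give positive minimizers, so $K$ is isolated.

Fix $U\in\K$. For $\tau$ in a small closed ball $Q\subset\R^m$ centred at $\mathbf 1=(1,\dots,1)$, put $\tau U=\sum\tau_\alpha U^\alpha$ and $s(\tau)=\pi(\tau U)$. The function $\I(\tau U)$ is strictly concave in $(\tau_\alpha^2)_\alpha$ and is maximal at $\mathbf 1$. By convexity on the fibre, $\I<\min_{\mathcal M}\I$ along the segment from $\tau U$ to $U^{s(\tau)}$ when $\tau\ne\mathbf 1$. So $\mathbf N\ne0$ on this segment. Therefore $\tau\mapsto\mathbf N(U^{s(\tau)})$ has the same degree on $Q$ as $\tau\mapsto\mathbf N(\tau U)$. This degree is $\pm1$, because the derivative of the latter map at $\mathbf 1$ is $-2\mathbb G(U)$.

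Apply Lemma~\ref{GM} to the single function $f=e(K)-e$ on a small neighbourhood $O$ of $K$, and let $L=O\cap\{f\ge M\}$. For $Q$ small, and then $M$ small, we have maps
\[
(Q,\partial Q)\xrightarrow{\ s(\cdot)\ }(\cN\cup L,L)\xrightarrow{\ s\mapsto\mathbf N(U^s)\ }(\R^m,\R^m\setminus\{0\})
\]
whose composition has degree $\pm1$. Thus $H^m(\cN,\cN^+)=H^m(\cN\cup L,L)\ne0$, and (iii) follows from (C4).
\end{proof}

\begin{definition}
A \emph{core} is an essential set of $\E$ such that, for each of its elements $U$ and each $j\notin S$, the operator $-\Delta+V_j-\sum_i\beta_{i,j}U_i^2$ is positive definite in $L^2$. The set $\{0\}$, with $S=\emptyset$, is a core.

A \emph{block} is an essential set of $\E_\infty$, with $S\ne\emptyset$, each of whose elements $U$ has the following properties.
\begin{enumerate}
\item[(B1)] The radial derivatives $U_j'$, $j\in S$, are negative away from the origin. Every element of the kernel of $\E_\infty''(U)$ in $H^2(\R^N,\R^S)$ is a radial function plus a combination of the $\partial_lU$.
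\item[(B2)] For $j\notin S$, the operator $-\Delta+\lambda_j-\sum_i\beta_{i,j}U_i^2$ is positive definite.
\item[(B3)] With $\nu=\min_{j\in S}\nu_j$ and $P_U(y)=\frac12\sum_j\int(V_j-\lambda_j)U_j^2(x-y)\,dx$,
\[
\liminf_{|y|\to\infty}\big(-|y|^\nu\,y\cdot\nabla P_U(y)\big)>0.
\]
\end{enumerate}
\end{definition}
Note that
\begin{equation}\label{dP}
\nabla P_U(y)=\frac12\sum_j\int\nabla q_j\,U_j^2(x-y)\,dx-\sum_j\int r_j\,(U_j\nabla U_j)(x-y)\,dx.
\end{equation}
Hence, under $(V_3)$, condition (B3) is equivalent to
\begin{equation}\label{charge}
\sum_{j\in S,\ \nu_j=\nu}\delta_j\|U_j\|_2^2>0.
\end{equation}
We shall deduce Theorem~\ref{main} from the next statement.

\begin{theorem}\label{glue}
Assume $(V_1)$--$(V_2)$. Suppose that the supports of a core and of finitely many blocks, at least one in number, cover $\{1,\dots,d\}$. Then \eqref{sys} has a sequence of nonradial solutions whose energies tend to infinity.
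\end{theorem}

\section{The first approximation}
Fix a core and blocks as in Theorem~\ref{glue}. Let $V_0=\min_j\inf V_j$, and fix $\vs>0$ with $4\vs^2+2N\vs<V_0/2$. For $|a|\le2\vs$, the function $e^{a\langle x\rangle}$ is then a strict supersolution of $-\Delta+V_0/2$.

For the core, let $(Z_l)$ be the list of the functions $h_l$. For a block, append to that list $\partial_1\zeta,\dots,\partial_N\zeta$, where $\zeta=e^{-|x|^2}\be_j$ for one fixed $j\in S$.

\begin{lemma}\label{unif}
For the core and for each block, $K$ has a compact neighbourhood $O$, containing no other critical point of $e$, such that the following hold uniformly for $s\in O$.
\begin{enumerate}
\item[(i)] $|U^s|+|\nabla U^s|\lesssim e^{-2\vs|x|}$. There is $r_0$ such that $\sum_i|\beta_{i,j}|(U_i^s)^2\le V_0/2$ for $|x|\ge r_0$ and all $j$, and $U^s_j\gtrsim1$ for $|x|\le r_0$ and $j\in S$. The operators attached to the indices $j\notin S$ remain positive definite.
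\item[(ii)] For a block, $(\partial_1U^s,\partial_1\zeta)\gtrsim1$, and $U^s_j\sim\langle x\rangle^{\frac{1-N}2}e^{-\sqrt{\lambda_j}|x|}$ for $j\in S$. For large $|y|$, the function $P^s=P_{U^s}$ satisfies
\[
P^s(y)\sim -y\cdot\nabla P^s(y)\sim|y||\nabla P^s(y)|\sim|y|^{-\nu}.
\]
\item[(iii)] If $\phi\in H^2(\R^N,\R^d)$, $\I''(U^s)\phi=\sum c_lZ_l$ and $(\phi,Z_l)=0$ for all $l$, then $\phi=0$ and $c=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $U^s$ form a compact subset of $H^2$, so they tend to zero uniformly at infinity. Comparison with $e^{-2\vs\langle x\rangle}$ and local elliptic estimates give the decay in (i). The rest of (i) follows by continuity in $s$.

Let $G_j$ be the Green function of $-\Delta+\lambda_j$. Outside a large ball, $G_j(1-e^{-\vs|x|})$ is a supersolution and $G_j(1+e^{-\vs|x|})$ is a subsolution of $-\Delta+\lambda_j-\sum_i\beta_{i,j}(U_i^s)^2$. Both have a margin of order $G_je^{-\vs|x|}$. This margin dominates the Gaussian term $\sum\partial_le(s)h_l$, whose coefficients are small near $K$. The two bounds on $U_j^s$ follow. The bound on $(\partial_1U^s,\partial_1\zeta)$ comes from (B1). The bounds on $\nabla P^s$ follow from \eqref{dP}, (B3) and compactness. Integrating along rays gives those on $P^s$.

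The system in (iii) is Fredholm of index zero, so it suffices to treat $s\in K$. The components $\phi_j$ with $j\notin S$ decouple and vanish by positivity. For the core we conclude by Definition~\ref{ess}(ii). For a block, testing with $\partial_lU^s$ shows that the coefficients of the $\partial_l\zeta$ vanish. By Definition~\ref{ess}(ii), the radial part of $\phi$ and the other coefficients vanish. By (B1), $\phi$ is a combination of the $\partial_lU^s$. It is orthogonal to the $\partial_l\zeta$, so it is zero.
\end{proof}

A \emph{configuration} $z$ consists of finitely many \emph{pieces}, labelled $t=0,\dots,n$. The piece $t=0$ is the core, with centre $z_0=0$. Each piece $t\ge1$ is one of the blocks, with a centre $z_t\in\R^N$. Every piece has a parameter $s_t$ in the interior of its set $O$, and a support $S_t$. We call $z$ \emph{$\rho$-separated} if $|z_t-z_{t'}|>\rho$ for all $t\ne t'$. Put
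\[
U_t=U^{s_t}(\cdot-z_t),\qquad W=\sum_{t=0}^nU_t,\qquad Z_{t,l}=Z_l(\cdot-z_t),\qquad p_{t,l}=(U_t,Z_{t,l}).
\]
Thus $p_{t,l}$ is an entry of $s_t$ when $Z_l$ is one of the $h_l$, and is zero otherwise. Constants in Sections 4 and 5 do not depend on $n$.

\section{Linear theory}
\begin{proposition}\label{lin}
There are $\eta,\rho_0,C>0$ with the following property. Let $z$ be $\rho_0$-separated, and let $\mathbb M(x)$ be a matrix function with $\|\mathbb M-g'(W)\|_\infty\le\eta$. Let $\varrho>0$ be a weight with $|\nabla\log\varrho|\le\vs$. Suppose that $\phi\in H^2$ and $c$ solve
\begin{equation}\label{L}
-\Delta\phi+V\phi-\mathbb M\phi=h+\sum_{t,l}c_{t,l}Z_{t,l},\qquad(\phi,Z_{t,l})=a_{t,l},
\end{equation}
where $|h|\le\varrho$ and $|a_{t,l}|\le\varrho(z_t)$. Then
\[
|\phi|+|\nabla\phi|\le C\varrho,\qquad|c_{t,l}|\le C\varrho(z_t).
\]
If $\mathbb M\to0$ at infinity, then \eqref{L} is uniquely solvable for all $h\in L^2$ and all $a$.
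\end{proposition}
\begin{proof}
We may replace $\varrho$ by $\varrho+\epsilon$ and let $\epsilon\to0$ at the end. So we may assume that
\[
\Xi=\sup|\phi|/\varrho+\max|c_{t,l}|/\varrho(z_t)
\]
is finite. It suffices to bound $\Xi$, since local estimates then bound $\nabla\phi$.

If there is no bound, there is a sequence of problems with $\rho_0\to\infty$, $\eta\to0$, $\Xi=1$ and data of size $o(\varrho)$. Choose $x_*$ so that either $|\phi(x_*)|\ge\varrho(x_*)/4$, or $x_*=z_t$ and $|c_{t,l}|\ge\varrho(z_t)/4$ for some $t,l$. The functions $\phi(x_*+\cdot)/\varrho(x_*)$ are bounded by $e^{\vs|x|}$. A subsequence converges in $C^1_{loc}$ to some $\phi_\infty$.

Suppose first that the distance from $x_*$ to the centres tends to infinity. Then $(-\Delta+\lambda)\phi_\infty=0$ and $\phi_\infty(0)\ne0$. Comparison with small multiples of $e^{2\vs\langle x\rangle}$ shows that this is impossible.

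Otherwise we translate to the nearest centre. In the limit we obtain a nonzero pair $(\phi_\infty,c_\infty)$ solving the system of Lemma~\ref{unif}(iii). Here $g'(U^s)\phi_\infty$ and the $Z_l$ are $O(e^{-\vs|x|})$. Comparison with $Ce^{-\vs\langle x\rangle}+\epsilon e^{2\vs\langle x\rangle}$ shows that $\phi_\infty$ decays exponentially. So $\phi_\infty\in H^2$, which contradicts Lemma~\ref{unif}(iii).

Finally, if $\mathbb M\to0$ at infinity, then \eqref{L} is Fredholm of index zero. It is injective by the estimate.
\end{proof}

\section{The nonlinear problem}
Choose $\eta_1>0$ so that $\|g'(v)-g'(W)\|_\infty\le\eta$ whenever $\|v-W\|_\infty\le\eta_1$. Put $\varrho_0=\sum_te^{-\vs|x-z_t|}$, which is uniformly bounded. In this section $o(1)\to0$ as the separation $\rho$ tends to infinity.

\begin{proposition}\label{red}
If $z$ is $\rho$-separated and $\rho$ is large, then there is a unique pair $(u,c)$ with $u\in H^2$, $\|u-W\|_\infty\le\eta_1$ and
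\begin{equation}\label{NL}
\E'(u)=\sum_{t,l}c_{t,l}Z_{t,l},\qquad(u,Z_{t,l})=p_{t,l}.
\end{equation}
The $c_{t,l}$ are bounded, and $|u-W|+|\nabla(u-W)|\le o(1)\varrho_0$. The function $\J(z)=\E(u)$ is analytic, and its critical points satisfy $\E'(u)=0$.
\end{proposition}
\begin{proof}
Let $c^0_{t,l}$ be the coefficients in $\I'(U_t)=\sum_lc^0_{t,l}Z_{t,l}$. By Lemma~\ref{unif}(i),
\[
\Big|\E'(W)-\sum c^0_{t,l}Z_{t,l}\Big|\lesssim\sum_{t\ge1}|V-\lambda||U_t|+\sum_{t\ne t'}|U_t||U_{t'}|\le o(1)\varrho_0.
\]
Also $(W,Z_{t,l})=p_{t,l}+o(1)$. The remainder $g(W+\psi)-g(W)-g'(W)\psi$ is quadratic in $\psi$. So Proposition~\ref{lin} and the contraction principle give a solution $u=W+\psi$ with the stated bounds.

The difference of two solutions satisfies \eqref{L} with zero data, where $\mathbb M$ is an average of values of $g'$. This gives uniqueness. The equations \eqref{NL} are analytic in $(u,c,z)$, because $H^2$ is an algebra and translates of Gaussians depend analytically on the centre. Their linearization in $(u,c)$ is invertible. Hence $u$ and $\J$ are analytic in $z$.

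Differentiating the constraints gives
\begin{equation}\label{grad}
\partial_{s_{t,l}}\J=c_{t,l},\qquad \nabla_{z_t}\J=-\sum_lc_{t,l}(Z_{t,l},\nabla u)\quad(t\ge1).
\end{equation}
At a critical point, the first formula shows that the coefficients of the $h_l$ vanish. The matrix $((\partial_l\zeta(\cdot-z_t),\partial_{l'}u))_{l,l'}$ is close to a positive multiple of the identity. So the second formula shows that the other coefficients vanish too.
\end{proof}

Let $X$ be a Lipschitz vector field with $X(0)=0$. By \eqref{NL} and \eqref{grad},
\begin{equation}\label{poh}
\sum_{t\ge1}X(z_t)\cdot\nabla_{z_t}\J=-(\E'(u),X\cdot\nabla u)+\sum_{t,l}c_{t,l}\big(Z_{t,l},(X-X(z_t))\cdot\nabla u\big).
\end{equation}

\begin{lemma}\label{pos}
Let $\rho$ be large, and put $H_j=-\Delta+V_j-\sum_i\beta_{i,j}u_i^2$. Suppose that $\varphi\in H^1$ vanishes on $\{|x-z_t|\le r_0\}$ for every $t$ with $j\in S_t$. Then $(H_j\varphi,\varphi)\gtrsim\|\varphi\|_2^2$. Consequently, at a critical point of $\J$ we have $u_j>0$ for all $j\in\bigcup_tS_t$.
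\end{lemma}
\begin{proof}
Take a partition of unity $\psi_*^2+\sum_t\psi_t^2=1$ with gradients $O(1/\rho)$. Here $\psi_t=1$ for $|x-z_t|\le\rho/6$, and $\psi_t=0$ for $|x-z_t|\ge\rho/3$. Then
\[
(H_j\varphi,\varphi)\ge(H_j\psi_*\varphi,\psi_*\varphi)+\sum_t(H_j\psi_t\varphi,\psi_t\varphi)-C\rho^{-2}\|\varphi\|_2^2.
\]
On the support of $\psi_*\varphi$, the potential of $H_j$ is at least $V_0/2-o(1)$. The same holds on the support of $\psi_t\varphi$ if $j\in S_t$. If $j\notin S_t$, that potential differs by $o(1)$, on the support of $\psi_t$, from the potential of the positive definite operator in Lemma~\ref{unif}(i). The inequality follows.

At a critical point $H_ju_j=0$. By Lemma~\ref{unif}(i), $u_j>0$ on the balls in question. Taking $\varphi=u_j^-$ gives $u_j\ge0$, and the strong maximum principle gives $u_j>0$.
\end{proof}

From now on we fix $\rho_1$ so large that the results of this section hold for $\rho\geq\rho_1$.

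\section{Estimates of the reduced energy}
Fix a list of pieces, which we call \emph{old}. Let $\xi$ range over a compact set of $\rho_1$-separated configurations of them. Let $v$ be the corresponding solution of \eqref{NL}, and let $f(\xi)=\E(v)$. Note that $|v|+|\nabla v|\lesssim e^{-\vs|x|}$.

We add $k$ \emph{new} pieces, all taken from one block with support $S$ and exponent $\nu$. Their centres are $y=(y_1,\dots,y_k)$ and their parameters are $s_1,\dots,s_k$. From now on, $t$ and $t'$ label new pieces. Put $\kappa=\min_{j\in S}\sqrt{\lambda_j}$, so that $\vs\le\kappa/2$, and $\Psi(r)=r^{\frac{1-N}2}e^{-\kappa r}$. Define
\[
A=\sum_t|y_t|^{-\nu},\qquad B=\sum_{t<t'}\Psi(|y_t-y_{t'}|),\qquad b_t=\sum_{t'\ne t}\Psi(|y_t-y_{t'}|).
\]
We assume that $A+B$ is small. The enlarged configuration is then $\rho_1$-separated. Let $(u,c)$ and $\J$ refer to it, and set
\[
\hW=\sum_tU_t,\qquad\phi=u-v-\hW,\qquad\Phi=\J-f(\xi)-\sum_te(s_t).
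\]
Constants may now depend on the old compact set, but \emph{not on $k$}. The symbol $o(1)$ denotes a quantity that tends to zero with $A+B$, uniformly in $k$. We use the weight
\[
\varrho(x)=\sum_t(|y_t|^{-\nu}+b_t)e^{-\vs|x-y_t|}.
\]
It satisfies
\[
\|\varrho\|_\infty+\|\varrho\|_1+\sum_t\varrho(y_t)\lesssim A+B.
\]
Let $c^0$ consist of the multipliers of $v$ on the old pieces and of $(\nabla e(s_t),0)$ on the new ones.

\begin{lemma}\label{phi}
We have $|\phi|+|\nabla\phi|\lesssim\varrho$, and the sum of the absolute values of the entries of $c-c^0$ is $O(A+B)$. Moreover, there is $\vs'>0$ such that $\|e^{\vs'|x|}u_j\|_{H^1}\lesssim1$ for $j\notin S$.
\end{lemma}
\begin{proof}
We have $\E'(v+\hW)=\sum c^0Z+E$, where
\[
E=(V-\lambda)\hW-\big[g(v+\hW)-g(v)-g(\hW)\big]-\Big[g(\hW)-\sum_tg(U_t)\Big].
\]
The first term is $O(\sum_t|y_t|^{-\nu}e^{-\vs|x-y_t|})$, by $(V_2)$. The second is $O(|v||\hW|)$, and
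\begin{equation}\label{vW}
(|v|+|\nabla v|)(|\hW|+|\nabla\hW|)\lesssim\sum_te^{-\vs|y_t|}e^{-\vs|x-y_t|}.
\end{equation}
By Lemma~\ref{unif}(ii), for $t'\ne t$ and all $x$,
\begin{equation}\label{tail}
|U_{t'}(x)|\lesssim\Psi(|y_t-y_{t'}|)\langle x-y_t\rangle e^{\kappa|x-y_t|}.
\end{equation}
If $y_t$ is the new centre nearest to $x$, then $\overline W=\sum_{t'}|U_{t'}|\lesssim e^{-\frac78\kappa|x-y_t|}$. At such a point,
\begin{equation}\label{vor}
\Big|g(\hW)-\sum_{t'} g(U_{t'})\Big|+\Big|F(\hW)-\sum_{t'} F(U_{t'})\Big|\lesssim\overline W^2\sum_{t'\ne t}|U_{t'}|\lesssim b_te^{-\frac\kappa2|x-y_t|}.
\end{equation}
Thus $|E|\lesssim\varrho$. By the constraints in \eqref{NL} and by \eqref{tail},
\begin{equation}\label{con}
\begin{aligned}
|(\phi,Z)|&=|(\hW,Z)|\lesssim\sum_te^{-2\vs|y_t|}&&\text{if $Z$ belongs to an old piece},\\
|(\phi,Z_{t,l})|&=|(v+\hW-U_t,Z_{t,l})|\lesssim e^{-\vs|y_t|}+b_t&&\text{for a new piece}.
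\end{aligned}
\end{equation}
Each right-hand side is bounded by a multiple of $\varrho$ at the corresponding centre. Now $(\phi,c-c^0)$ solves \eqref{L} with $h=-E$ and $\mathbb M=\int_0^1g'(v+\hW+\tau\phi)\,d\tau$. Proposition~\ref{lin} gives the first two claims.

Let $j\notin S$. Then $H_ju_j$ is a bounded combination of the old functions $Z$, so it has Gaussian decay. Let $\psi_0$ be a cutoff which vanishes on a ball containing the $r_0$-balls of the old pieces and equals $1$ outside a larger ball. Put $\psi=\psi_0e^{\min\{\vs'|x|,n\}}$. By Lemma~\ref{pos},
\[
\|\psi u_j\|_2^2\lesssim(H_j\psi u_j,\psi u_j)=(H_ju_j,\psi^2u_j)+\|u_j\nabla\psi\|_2^2\lesssim\|\psi u_j\|_2+\vs'^2\|\psi u_j\|_2^2+1.
\]
For small $\vs'$ this bounds $\psi u_j$ in $L^2$, and then in $H^1$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{energy}
There are constants $0<c_1<C_1$ such that
\[
c_1A-C_1B\le\Phi\le C_1(A+B),\qquad|\nabla_\xi\Phi|+\sum_t|\nabla_{s_t}\Phi|\lesssim A+B.
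\]
\end{lemma}
\begin{proof}
The gradient bound follows from \eqref{grad} and Lemma~\ref{phi}. By Taylor's formula and \eqref{con},
\[
\E(u)-\E(v+\hW)=\sum c^0(Z,\phi)+(E,\phi)+O(\|\phi\|_{H^1}^2)=O(B)+o(1)A.
\]
By \eqref{vW}, $\E(v+\hW)=\E(v)+\E(\hW)+o(1)A$.

Next, $(-\Delta+\lambda)U_t=O(e^{-3\kappa|x-y_t|})$. So \eqref{tail} and \eqref{vor} give $\E_\infty(\hW)=\sum_te(s_t)+O(B)$. Finally,
\[
\sum_t\int|V-\lambda||U_t|\sum_{t'\ne t}|U_{t'}|\le o(1)\sum_t\int\langle x\rangle^{-\nu}|U_t|^{1/2}=o(1)A,
\]
where only the components in $S$ are involved. Altogether,
\[
\Phi=\sum_tP^{s_t}(y_t)+O(B)+o(1)A.
\]
We conclude by Lemma~\ref{unif}(ii).
\end{proof}

The next lemma is the only place where the sign of the interaction between peaks is used.

\begin{lemma}\label{dil}
Let $\ell=\min_{t\ne t'}|y_t-y_{t'}|$. There are $c_2,C>0$ such that
\[
y\cdot\nabla_y\J\ge c_2\ell B-C\Sigma,\qquad\text{where }\Sigma=A+B+\sum_t|\nabla e(s_t)|.
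\]
\end{lemma}
\begin{proof}
Put $\mathcal P(u)=-(\E'(u),x\cdot\nabla u)$. Apply \eqref{poh} with $X=x$ to the enlarged configuration and to the old one, and subtract. By Lemma~\ref{phi}, the multipliers of the new pieces contribute $O(\Sigma)$. By Lemmas~\ref{phi} and \ref{energy}, the terms of the old pieces cancel up to $O(A+B)$. Hence
\[
y\cdot\nabla_y\J=\mathcal P(u)-\mathcal P(v)+O(\Sigma).
\]
Integration by parts gives
\begin{equation}\label{P}
\mathcal P(u)=(N-4)\E(u)+(\E'(u),u)+(\lambda u,u)+\sum_j\mathcal R_j(u_j),
\end{equation}
where
\[
\mathcal R_j(u_j)=\int\Big(q_j+\frac{x\cdot\nabla q_j}2-\frac{N-2}2r_j\Big)u_j^2-\int r_ju_j\,x\cdot\nabla u_j.
\]
We compare the terms of \eqref{P} for $u$ and $v$.

The coefficients of $\mathcal R_j$ are $O(\langle x\rangle^{-\nu_j})$, and $\hW_j=0$ for $j\notin S$. So
\[
|\mathcal R_j(u_j)-\mathcal R_j(v_j)|\lesssim\int\langle x\rangle^{-\nu}(|\hW|+|\nabla\hW|)+\int\varrho\lesssim A+B.
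\]
By \eqref{NL}, $(\E'(u),u)=\sum cp$, and so $(\E'(u),u)-(\E'(v),v)=O(\Sigma)$. By Lemma~\ref{energy}, $\E(u)-\E(v)=\sum_te(s_t)+O(A+B)$. By \eqref{vW} and Lemma~\ref{phi},
\[
(\lambda u,u)-(\lambda v,v)=\sum_t(\lambda U_t,U_t)+\sum_{t\ne t'}(\lambda U_t,U_{t'})+O(A+B).
\]
The identity \eqref{P} for $\E_\infty$ and $U^s$ gives $(N-4)e(s)+(\lambda U^s,U^s)=O(|\nabla e(s)|)$. Therefore
\[
y\cdot\nabla_y\J=\sum_{t\ne t'}(\lambda U_t,U_{t'})+O(\Sigma).
\]

All components of the $U_t$ are nonnegative. Let $r=|y_t-y_{t'}|$, and choose $j\in S$ with $\sqrt{\lambda_j}=\kappa$. Consider the cylinder of radius $\sqrt r$ around the middle half of the segment $[y_t,y_{t'}]$. There $U_{t,j}U_{t',j}\gtrsim r^{1-N}e^{-\kappa r}$, and the cylinder has volume $\sim r^{\frac{N+1}2}$. Hence $(\lambda U_t,U_{t'})\gtrsim r\Psi(r)$, and the lemma follows.
\end{proof}

Below, $|y|$ is the Euclidean norm in $\R^{Nk}$.

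\begin{lemma}\label{far}
Let $A+B$ be smaller than a constant independent of $k$. Suppose that $|y|=R$, where $R$ is sufficiently large depending on $k$. Then there are a nonempty set $I\subset\{1,\dots,k\}$ and a unit vector $\mathbf a$ such that
\[
|y_t-y_{t'}|\ge\sqrt R\quad\text{and}\quad\mathbf a\cdot y_t\le-\frac R{2\sqrt k}\qquad(t\in I,\ t'\notin I),
\]
and $\sum_{t\in I}\mathbf a\cdot\nabla_{y_t}\J>0$.
\end{lemma}
\begin{proof}
Choose $t_0$ with $L=|y_{t_0}|\ge R/\sqrt k$, and put $\mathbf a=-y_{t_0}/L$. Join two indices when their centres are at distance less than $\sqrt R$. Let $I$ be the connected component of $t_0$. Its centres lie within $k\sqrt R$ of $y_{t_0}$, so the first two properties hold for large $R$.

Let $\psi$ be a cutoff with bounded gradient, equal to $1$ within distance $\sqrt R/3$ of these centres and to $0$ beyond distance $2\sqrt R/3$. Write $o_R$ for terms that tend to zero as $R\to\infty$ with $k$ fixed.

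Apply \eqref{poh} with $X=\psi\mathbf a$. The last sum in \eqref{poh} is exponentially small in $\sqrt R$. So are $u$ and $\nabla u$ on the support of $\nabla\psi$. The part of $\E'$ with constant coefficients contributes only terms containing $\nabla\psi$. By Lemma~\ref{phi}, the components $j\notin S$ contribute exponentially small terms. Using $(V_2)$, we obtain
\[
\sum_{t\in I}\mathbf a\cdot\nabla_{y_t}\J=\frac12\sum_{j\in S}\int\psi\,(\mathbf a\cdot\nabla q_j)\,u_j^2+o_RL^{-\nu-1}.
\]
On the support of $\psi$ we have $|\nabla q_j|\lesssim L^{-\nu-1}$ for $j\in S$. By Lemma~\ref{phi},
\[
\int\psi\Big|u_j^2-\sum_{t\in I}U_{t,j}^2\Big|\le o(1)|I|+o_R.
\]
In view of \eqref{dP}, the sum in question therefore equals
\[
\sum_{t\in I}\mathbf a\cdot\nabla P^{s_t}(y_t)+(o(1)|I|+o_R)L^{-\nu-1}.
\]
For $t\in I$ we have $\mathbf a=-y_t/|y_t|+o_R$. By Lemma~\ref{unif}(ii), each term of the last sum is $\gtrsim L^{-\nu-1}$.
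\end{proof}

\section{The reduced problem}
We keep the notation of Section 6.

\begin{proposition}\label{step}
Suppose that $f$ has an essential critical set $K'$. Then, for every sufficiently large $k$, the function $\J$ has an essential critical set, on which $\J=f(K')+k\,e(K)+O(1)$.
\end{proposition}
\begin{proof}
Subtract constants so that $f(K')=0$ and $e(K)=0$. Put $\omega=(\xi,s_1,\dots,s_k)$ and $\mathbf f(\omega)=f(\xi)+\sum_te(s_t)$, so that $\J=\mathbf f+\Phi$. Let $\cN$, $\cN^+$, $D$ and $\mathbf n$ be as in Lemma~\ref{GM}. By (C2),
\begin{equation}\label{HN}
H^*(\cN,\cN^+)\ne0.
\end{equation}
We choose $M$ small, then $k\ge3$ large, and then $R$ large.

\medskip\noindent\emph{Step 1. The domain.}
Put $\Lambda=(3C_1+4)/c_1$ and $\cC=\{y:B\le M,\ |y|\le R\}$. The set $\cC$ is compact, and we allow $A=\infty$ on it. For small $M$, the results of Section 6 hold near the compact set $\cN\times(\cC\cap\{A\le\Lambda M\})$. Choose $b\in((2C_1+1)M,(2C_1+2)M)$ which is not a critical value of $\J$ on this set. Since $|\mathbf f|\le M$ on $\cN$, Lemma~\ref{energy} gives, on this set,
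\begin{equation}\label{lev}
A\le M\ \Longrightarrow\ \J<b,\qquad\qquad A=\Lambda M\ \Longrightarrow\ \J>b.
\end{equation}
Define
\[
\mathcal X=\{(\omega,y)\in\cN\times\cC:\ A\le\Lambda M,\ \J\le b\},\qquad \mathcal X^+=\mathcal X\cap(\{\mathbf f=M\}\cup\{\J=b\}).
\]
By \eqref{lev}, $A<\Lambda M$ on $\mathcal X$. So $\mathcal X$ has five faces: the face $\{\J=b\}$, the two faces of $\cN$, and the faces $\{B=M\}$ and $\{|y|=R\}$.

\medskip\noindent\emph{Step 2. A gradient-like field.}
Consider a point of $\mathcal X$ lying on at least one of the last four faces. We find a vector along which $\J$ strictly increases, which points outward through $\{\mathbf f=M\}$, and which points inward through the other three faces, whenever the point lies on them.

If $|y|=R$, take $I$ and $\mathbf a$ from Lemma~\ref{far}. Let $Y^I\in\R^{Nk}$ have entries $\mathbf a$ for $t\in I$ and $0$ otherwise. Put
\[
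Y=\begin{cases}
0&\text{if }B<M,\ |y|<R,\\
y&\text{if }B=M,\ |y|<R,\\
Y^I&\text{if }B<M,\ |y|=R,\\
y+4\sqrt kR\,Y^I&\text{if }B=M,\ |y|=R.
\end{cases}
\]
We have $y\cdot\nabla B\le-B$. If $|y|=R$, then $Y^I\cdot y\le-R/(2\sqrt k)$ and $|Y^I\cdot\nabla B|\lesssim k^2e^{-\kappa\sqrt R}$. So, for large $R$, the vector $Y$ points strictly into $\cC$ across each active face.

By Lemma~\ref{energy}, $\mathbf n\cdot\nabla_\omega\J\ge D-C_2M$ on $\mathcal X$, with $C_2$ independent of $k$ and $M$. We distinguish two cases.

If $D>C_2M$, we take $(\alpha\mathbf n,Y)$ with $\alpha$ large. By Lemma~\ref{GM}, it crosses the faces of $\cN$ in the required directions.

If $D\le C_2M$, then $\omega$ lies on no face of $\cN$, because $cM^\theta>C_2M$ for small $M$. We take $(0,Y)$. When $B=M$, we have $\Psi(\ell)\le M$, so $\ell\to\infty$ as $M\to0$. Lemma~\ref{dil} then gives
\[
y\cdot\nabla_y\J\ge\big(c_2\ell-C(\Lambda+1+C_2)\big)M>0.
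\]
Together with Lemma~\ref{far}, this shows that $Y\cdot\nabla_y\J>0$.

The required properties are open and convex. Using a partition of unity, we glue these vectors to $\nabla\J$. We obtain a smooth field $\mathcal V$ near $\mathcal X$, equal to $\nabla\J$ near the critical points, with $\mathcal V\cdot\nabla\J>0$ elsewhere. It points strictly outward along the faces forming $\mathcal X^+$, and strictly inward along the others. By (C1), $(\mathcal X,\mathcal X^+)$ is an index pair for $\mathcal V$.

\medskip\noindent\emph{Step 3. Two linked families.}
Write points of $\R^N$ as $(x',x'')\in\mathbb C\times\R^{N-2}$. Let $\Gamma$ be the set of configurations
\[
y_t=(re^{\mathrm i\vartheta_t},h),\qquad r>0,\quad h\in\R^{N-2},\quad0=\vartheta_1<\vartheta_2<\dots<\vartheta_k<2\pi.
\]
It is closed among configurations of distinct points, so $\Gamma\cap\cC$ is compact. Put $m=(N-1)(k-1)+1$. Near $\Gamma\cap\cC$, the set $\Gamma$ is the zero set of the map
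\[
T(y)=\Big(\arg y_1',\ \big(|y_t'|-|y_1'|,\ y_t''-y_1''\big)_{t=2}^k\Big)\in\R^m.
\]

On $\Gamma$, at least $k/2$ of the $k$ arcs between consecutive points have length at most $4\pi r/k$. So $B\le M$ implies $\frac k2\Psi(4\pi r/k)\le M$. This forces $r/k\to\infty$ as $k\to\infty$. Since $\nu\ge1$, for large $k$ we get
\begin{equation}\label{small}
A\le kr^{-\nu}\le k/r<M\qquad\text{on }\Gamma\cap\{B\le M\}.
\end{equation}

Next let $Q=[0,1]\times(S^{N-1})^{k-1}$, a compact connected manifold of dimension $m$. Fix $L$ with $k^2\Psi(L)<M$, and put $L_t=(t-1)L$. Define $\gamma(\tau,\sigma_2,\dots,\sigma_k)=y$ by
\[
y_1=-\tau L_k\sigma_k,\qquad y_t=y_1+L_t\sigma_t\quad(2\le t\le k).
\]
All mutual distances are at least $L$, so $\gamma(Q)\subset\cC$ for large $R$. We have $y_1=0$ for $\tau=0$ and $y_k=0$ for $\tau=1$. Thus $A=\infty$ on $\gamma(\partial Q)$.

We claim that exactly one point of $Q$ is mapped into $\Gamma$, and that $T\circ\gamma$ is a local diffeomorphism there. On $\Gamma$ we have $|y_1|=|y_k|$, so $\tau=1/2$ and $y_k=-y_1$. Hence $h=0$, $r=L_k/2$ and $\vartheta_k=\pi$, which determines $\sigma_k$. For $1<t<k$, the point $y_t$ must be the unique point of the upper semicircle at distance $L_t$ from $y_1$. These points do come in the right order.

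At this point of $Q$, the functions
\[
\arg y_1'=\arg(-\sigma_k'),\qquad|y_k'|-|y_1'|=(1-2\tau)L_k|\sigma_k'|,\qquad y_k''-y_1''=L_k\sigma_k''
\]
are local coordinates for $(\tau,\sigma_k)$. For $1<t<k$, the circle meets the sphere $\{|x-y_1|=L_t\}$ transversally, because $0<L_t<2r$. So the Jacobian of $T\circ\gamma$ is block triangular and invertible. The claim is proved.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $\mathcal Y$ be the complement of $\mathcal X\setminus\mathcal X^+$ in $\cN\times\cC$. It is closed, and
\[
H^*(\cN\times\cC,\mathcal Y)=H^*(\mathcal X,\mathcal X^+).
\]
Choose a continuous $\psi:\cC\to[0,1]$ equal to $1$ near $\Gamma\cap\cC$. By \eqref{small}, we may take its support so small that there $A<M$, the map $T$ is defined, and $T$ vanishes only on $\Gamma$. Define $\Theta:\cC\to S^m=\R^m\cup\{\infty\}$ by $\Theta=T/\psi$ where $\psi>0$, and $\Theta=\infty$ elsewhere. This map is continuous.

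By \eqref{lev}, if $(\omega,y)\in\mathcal Y$, then $\omega\in\cN^+$ or $\Theta(y)=\infty$. We therefore have maps of pairs
\[
(\cN,\cN^+)\times(Q,\partial Q)\xrightarrow{\ \mathrm{id}\times\gamma\ }(\cN\times\cC,\mathcal Y)\xrightarrow{\ \mathrm{id}\times\Theta\ }(\cN,\cN^+)\times(S^m,\infty).
\]
By Step 3, $\Theta\circ\gamma$ has degree one modulo $2$. By \eqref{HN} and the K\"unneth formula, the composition is nonzero in cohomology. Hence $H^*(\mathcal X,\mathcal X^+)\ne0$.

The critical points of $\J$ in $\mathcal X$ are interior points and lie on finitely many levels. Grouped by level, they are isolated critical sets, and they form a Morse decomposition of the invariant set of $\mathcal V$ in $\mathcal X$. By (C3), one of them has nonzero index. It is essential, because $\mathcal V=\nabla\J$ near it. Finally, $\J=O(M)$ on $\mathcal X$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{glue}.}
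For the configuration consisting of the core alone, $u=U^{s_0}$ and $\J=e$. This function has an essential critical set by definition. Apply Proposition~\ref{step} once for each block. By Proposition~\ref{red} and Lemma~\ref{pos}, each point of the final critical set gives a solution of \eqref{sys}.

The number $k$ used in the last step may be any large integer. The energy tends to infinity with $k$, because $\E_\infty(U)=\frac14\int(|\nabla U|^2+\lambda U\cdot U)>0$ on a block. The solution is uniformly close to $W$, which has several widely separated peaks. So it is not radial about any point.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{main}.}
In each case we exhibit the data required by Theorem~\ref{glue}. Condition (B3) is checked through \eqref{charge}.

\emph{Cases $(a)$ and $(b)$.} If $\delta_i>0$, then $\{w_i\be_i\}$ is a block, since (B2) means exactly that $\beta_{i,j}<\beta_{i,j,*}$ for all $j\ne i$. In case $(a)$ we use these blocks and the core $\{0\}$.

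In case $(b)$ we need a core with support $S=\{j:\delta_j<0\}$, which we may assume nonempty. Since $\beta_{i,j}\le0$ for $i\in S$ and $j\neq i$, the positivity condition for $j\notin S$ is automatic. So it suffices to verify the hypotheses of Lemma~\ref{neh} for $\I=\E$, with one group for each index of $S$.

Put $a_j(u)=\int|\nabla u_j|^2+V_ju_j^2$. On $\mathcal M$ we have $\E=\frac14\sum a_j$ and $a_j\le\mu_j\int u_j^4$. Hence $a_j\gtrsim1$. The matrix $\mathbb G$ has nonpositive off-diagonal entries and row sums $a_j$, so it is uniformly positive definite on $\mathcal M$. The derivative of $\mathbf N_i$ in the direction $u_j\be_j$ is $-2\mathbb G_{ij}$. Hence minimizers are critical points. By Ekeland's principle, every minimizing sequence is asymptotic to a Palais--Smale sequence $u^n\in\mathcal M$.

Along a subsequence, $u^n$ converges weakly to a critical point $u$. Let $S'$ be the set of $j\in S$ with $u_j=0$. For $j\in S'$ we have $\int(V_j-\lambda_j)(u_j^n)^2\to0$. The bound $a_j\le\mu_j\int u_j^4$ and the variational characterization of $w_j$ then give $\liminf\frac14a_j(u^n)\ge\E_\infty(w_j\be_j)$. Thus
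\begin{equation}\label{split}
\inf_{\mathcal M}\E\ge\E(u)+\sum_{j\in S'}\E_\infty(w_j\be_j).
\end{equation}
Suppose that $S'\ne\emptyset$. Fix a unit vector $\mathbf a$, and put $\tilde u=u+\sum_{j\in S'}w_j(\cdot-jR\mathbf a)\be_j$ with $R$ large. Up to $O(e^{-cR})$, the matrix $\mathbb G(\tilde u)$ is block diagonal. Its blocks are $\mathbb G(u)$ and the numbers $\mu_j\int w_j^4$, $j\in S'$. For $j\in S'$,
\[
a_j(\tilde u)=\mu_j\int w_j^4+(\delta_j\|w_j\|_2^2+o(1))(jR)^{-\nu_j}.
\]
Let $a=(a_j(\tilde u))_j$. The vector $\mathbb G(\tilde u)^{-1}a$ is close to $\mathbf 1$. Multiplying the components of $\tilde u$ by the square roots of its entries gives an element of $\mathcal M$ with energy $\frac14a\cdot\mathbb G(\tilde u)^{-1}a$. Since $\delta_j<0$, this is less than the right-hand side of \eqref{split} for large $R$, a contradiction.

So $S'=\emptyset$. Then $u\in\mathcal M$ is a minimizer and $u^n\to u$ strongly. Hence the minimizers form a nonempty compact set, and Lemma~\ref{neh} provides the core.

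\smallskip
In the remaining cases we use the core $\{0\}$ and one block with $S=\{1,\dots,d\}$, so (B2) is void. We first make a standard observation (cf.\ \cite{DW09}). Let all $\beta_{i,j}$ be positive, let $U$ be a positive radial solution of the limit system, and decompose $\E_\infty''(U)$ into spherical harmonics. The off-diagonal entries of $g'(U)$ are positive. So the lowest eigenvalue in degree one is simple, and it is the only one whose eigenvector has components of one strict sign. The vector $U'$ lies in the kernel in degree one, and the forms in higher degrees are strictly larger. Therefore (B1) holds if the form in degree one is nonnegative, or if $U_j'<0$ for all $j$.

\emph{Case $(c)$.} Apply Lemma~\ref{neh} to $\E_\infty$ with a single group. The radial minimizers form a nonempty compact set, because $H^1_{rad}$ embeds compactly in $L^4$. By Schwarz symmetrization they are ground states, so they have no zero component. A ground state $U$ has Morse index one, and $U$ itself is a radial negative direction. So the form in degree one is nonnegative, and (B1) holds. Clearly \eqref{charge} holds too.

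\emph{Case $(d)$.} For small couplings, the implicit function theorem gives a solution $U$ near $(w_1,\dots,w_d)$ which is nondegenerate in $H^2_{rad}$. It satisfies \eqref{charge}. Fix a large ball outside which $\lambda_j-\sum_i\beta_{i,j}U_i^2>0$. Inside the ball, $U_j$ is $C^2$-close to $w_j$, so $U_j>0$, and $U_j'<0$ away from the origin. Outside the ball, $U_j>0$ by the maximum principle. There $r^{N-1}U_j'$ increases to zero, so $U_j'<0$. Hence $\{U\}$ is a block.

\emph{Case $(e)$.} Let $w$ be the positive radial solution of $-\Delta w+\lambda_1w=w^3$, and put $U_j=\sqrt{\tau_j}\,w$. Then
\[
\E_\infty''(U)=-\Delta+\lambda_1-w^2(\mathrm{Id}+2\mathbb T),\qquad\mathbb T_{ij}=\beta_{i,j}\sqrt{\tau_i\tau_j}.
\]
The symmetric matrix $\mathbb T$ has positive entries and fixes the vector $(\sqrt{\tau_j})_j$. So $1$ is a simple eigenvalue, and the other eigenvalues are smaller. They are nonzero, since $\mathbb T$ is invertible. The only eigenvalues of $-\Delta+\lambda_1$ with weight $w^2$ that do not exceed $3$ are $1$ and $3$. So the kernel of $\E_\infty''(U)$ is spanned by the $\partial_lU$, and $\{U\}$ is a block.
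\hfill$\Box$

\medskip\noindent\textbf{Proof of the corollaries.}
Corollary~\ref{rep} is contained in case $(b)$. In Corollary~\ref{two}, couplings below both thresholds are covered by case $(a)$. If $\beta_{1,2}$ exceeds both thresholds, then $w_1\be_1$ and $w_2\be_2$ have Morse index at least two. So they are not ground states (cf.\ \cite{AC07}), and case $(c)$ applies.
\hfill$\Box$

\end{document}
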